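\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\into}{\int_\Omega}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bz}{\boldsymbol z}
\newcommand{\bJ}{\boldsymbol J}
\newcommand{\cA}{\mathcal A_m}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\fd}{\mathfrak d}
\newcommand{\step}[1]{\par\medskip\noindent\underline{#1}.}

\title[Convergence for a Cross-Diffusion-Cahn-Hilliard system]{Convergence to equilibrium and eventual separation for a degenerate Cross-Diffusion-Cahn-Hilliard system}
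\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a cross-diffusion Cahn-Hilliard system with degenerate mobility and logarithmic energy in up to three dimensions. For all values of the parameters, we prove that every weak solution with finite dissipation satisfies the energy identity and converges to a single smooth stationary state. After a finite time the solution is H\"older continuous and all volume fractions stay away from zero, and the convergence is uniform. The result covers the scalar Cahn-Hilliard equation with mobility $u(1-u)$. We also give a necessary and sufficient condition for global exponential stability of the constant state, with the optimal exponent. Finally, we show that an open set of initial data can be attracted by a state which is not a local minimizer of the energy.
\end{abstract}

\maketitle

\section{Introduction}
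This work concerns the large-time behaviour of a mixture of $n+1\ge2$ species, one of which tends to separate from the rest. The mixture fills a bounded, smooth, connected domain $\Om\subset\R^d$, $d\le3$. Its volume fractions $\bu=(u_0,\dots,u_n)$ are nonnegative and add up to one. In the model of Ehrlacher, Marino and Pietschmann \cite{EMP}, the energy is
\begin{equation}\label{energy}
E(\bu)=\into\Big[\sum_{i=0}^n(u_i\ln u_i-u_i+1)+\frac\eps2|\nabla u_0|^2+\beta u_0(1-u_0)\Big]dx,\qquad \eps,\beta>0,
\end{equation}
and the evolution, subject to no-flux boundary conditions, is
\begin{equation}\label{system}
\partial_t\bu=\dv\big(M(\bu)\nabla\boldsymbol\mu\big),\qquad \boldsymbol\mu=D_{\bu}E(\bu).
\end{equation}
Here $M_{ij}=-K_{ij}u_iu_j$ for $i\ne j$ and $M_{ii}=\sum_{j\ne i}K_{ij}u_iu_j$, with $K_{ij}=K_{ji}>0$.

Let $\lambda_1$ be the first positive Neumann eigenvalue of $-\Delta$, that is, the inverse of the Poincar\'e constant. Cauvin-Vila, Ehrlacher, Marino and Pietschmann \cite[Theorem 3.3]{CEMP} proved exponential convergence to the constant state when $\beta<\eps\lambda_1/2$, a regime without phase separation. They conjectured that, in general, solutions converge to stationary states which are local minimizers of $E$. We prove convergence for all parameters, characterize the exponentially stable regime, and show that the limit need not be a local minimizer, even for an open set of data.

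We first recall the work closest to ours.

\subsubsection*{Cahn-Hilliard equation with positive mobility}
Convergence to a single equilibrium is usually derived from the \L ojasiewicz-Simon inequality \cite{Si}. For constant mobility this was done in \cite{RH} and, with the logarithmic potential, in \cite{AW}. Variable positive mobilities were treated in two dimensions in \cite{CGGG}, and in three by Grasselli and Poiatti \cite{GP}. We use their observation that separation from the pure phases is only needed at times when the dissipation is under control.

\subsubsection*{Degenerate mobility}
For $n=1$, \eqref{system} is the Cahn-Hilliard equation with mobility $K_{01}u_0(1-u_0)$, whose weak solutions were constructed by Elliott and Garcke \cite{EG}. Even in this case, the long-time dynamics is listed as an open problem in the recent paper \cite{CGR}, see also \cite{GP}. Our starting point is an estimate of the type introduced for thin films by Bernis \cite{Be} and Gr\"un \cite{Gr}. We derive it for linear degeneracy from an inequality of Lions and Villani \cite{LV}.

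\subsubsection*{Regularity for cross-diffusion systems}
The partial regularity theory of Giaquinta and Struwe \cite{GS} was extended to second-order systems with entropy structure in \cite{BRZ}. We follow its general plan, which combines a Caccioppoli inequality with frozen coefficients, but have to deal with a system of mixed order. The relative energy that we localize is familiar from weak-strong uniqueness, see \cite{HJT}.

\subsection{Contributions and outline}
Our results hold for all weak solutions with finite dissipation, which include those constructed in \cite{EMP}.
\begin{itemize}
\item They satisfy the energy identity (Proposition~\ref{prop:identity}). All stationary ones, and not only the minimizers, are smooth and strictly positive (Theorem~\ref{thm:stat}).
\item For all $\eps$, $\beta$, $K_{ij}$ and all initial data, they converge to a single stationary state, at least at an algebraic rate (Theorem~\ref{thm:conv}). They are eventually H\"older continuous and bounded away from zero, and they converge uniformly (Theorem~\ref{thm:reg}).
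\item We characterize global exponential stability of the constant state and find the optimal exponent (Theorem~\ref{thm:sharp}). It holds whenever $\beta<2+\eps\lambda_1/2$, and no larger bound works for all masses.
\item The stable stationary states are exactly the local minimizers (Proposition~\ref{prop:stable}). Yet, for suitable parameters, a non-minimizer attracts an open set of data, at a rate which is not exponential (Theorem~\ref{thm:counter}).
\end{itemize}
Uniqueness, regularity at early times and higher regularity are not addressed.

Section~\ref{sec:diss} contains the estimates on the dissipation and Section~\ref{sec:stat} the study of stationary solutions. Convergence is proved in Section~\ref{sec:long} and eventual regularity in Section~\ref{sec:reg}. Two auxiliary lemmas are left to the Appendix.

\subsection{The model}
Fix masses $m_i>0$ with $\sum_im_i=|\Om|$ and let
\[
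\cA=\Big\{\bu\in L^\infty(\Om)^{n+1}:\ u_i\ge0,\ \sum_iu_i=1,\ \into u_i=m_i,\ u_0\in H^1(\Om)\Big\}.
\]
We write $\ph=u_0$, $v=1-\ph$ and $\pi_i=m_i/(|\Om|-m_0)$ for $i\ge1$. The constant state is $\bu^c=(m_i/|\Om|)_i$, and $\ph^c=u_0^c$. We set
\[
b(s)=s(1-s),\qquad f(s)=s\ln s+(1-s)\ln(1-s)+\beta b(s),\qquad\text{so that } f''=1/b-2\beta,
\]
and $w_0=-\eps\Delta\ph+\beta(1-2\ph)$, $\mu=-\eps\Delta\ph+f'(\ph)$. The chemical potentials are $\mu_0=\ln\ph+w_0$ and $\mu_i=\ln u_i$ for $i\geq1$. The set $\cA$ carries the topology of the norm $\|\bz\|_E^2=\|\bz\|_{L^2}^2+\|\nabla z_0\|_{L^2}^2$, for which $E$ is continuous. The norm of $(H^1)'$ is $\|\cdot\|_*$, and $H^2_N$ is the space of $H^2$ functions with zero normal derivative. Balls $B_r(x)$ are always intersected with $\Om$. Until Section~\ref{sec:reg}, the constants in $\lesssim$ depend only on $\Om$ and the parameters.

Let $\bu\in\cA\cap H^1$ with $\ph\in H^2_N\subset C(\overline\Om)$, and suppose that $\Delta\ph\in H^1_{\rm loc}(P)$ on the open set $P=\{0<\ph<1\}$. Where $u_iu_j>0$, define
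\[
F_{ij}=u_iu_j\nabla(\mu_i-\mu_j)=u_j\nabla u_i-u_i\nabla u_j+(\delta_{i0}-\delta_{j0})u_iu_j\nabla w_0,
\]
and put $F_{ij}=0$ elsewhere. This is consistent with the last expression, since $\nabla u_i=0$ a.e.\ on $\{u_i=0\}$. With the convention $0/0=0$, the fluxes and the dissipation are
\[
J_i=\sum_{j\ne i}K_{ij}F_{ij},\qquad \fd=\sum_{i<j}K_{ij}\frac{|F_{ij}|^2}{u_iu_j}=\sum_iJ_i\cdot\nabla\mu_i,\qquad D(\bu)=\into\fd .
\]
We call $\cD$ the set of such $\bu$ with $D(\bu)<\infty$.

\begin{definition}\label{def}
A \emph{solution} is a map $\bu:[0,\infty)\to\cA$, continuous in $L^2$, with $\bu(t)\in\cD$ for a.e.\ $t$, such that for every $T>0$
\[
\bu\in L^2(0,T;H^1),\qquad \ph\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2),\qquad D(\bu)\in L^1(0,T),
\]
and $\langle\partial_tu_i,\zeta\rangle=-\into J_i\cdot\nabla\zeta$ for all $i$, all $\zeta\in H^1(\Om)$ and a.e.\ $t$.
\end{definition}

No energy inequality is assumed.

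\begin{lemma}\label{lem:exist}
The weak solutions constructed in \cite{EMP}, which exist for all data in $\cA\cap H^2$, are solutions in this sense.
\end{lemma}
\begin{proof}
They are a.e.\ limits of positive time-discrete approximations $\bu^\tau$ with $\ph^\tau\in H^2_N$. By the a priori estimates of \cite{EMP}, recalled in the proof of \cite[Theorem 3.3]{CEMP}, the energy of $\bu^\tau$ is bounded, and $\nabla\sqrt{u_i^\tau}$, $\Delta\ph^\tau$ and $Y^\tau=\sqrt{b(\ph^\tau)}\nabla w_0^\tau$ are bounded in $L^2(\Om\times(0,T))$. Hence $\nabla\sqrt{u_i}\in L^2$, and the weak limit of $b(\ph^\tau)\nabla w_0^\tau$ has the form $\sqrt{b(\ph)}\,Y$ with $Y\in L^2$. Item (8) of \cite[Definition 2.1]{EMP} gives $\nabla(b(\ph)w_0)=\sqrt{b(\ph)}\,Y+w_0\nabla b(\ph)$ in distributions. On $P$ we may divide by the continuous function $b(\ph)\in W^{1,6}$, and find $\nabla w_0=Y/\sqrt{b(\ph)}$. The fluxes of \cite{EMP} therefore equal $J_i$, and $\fd\lesssim\sum_i|\nabla\sqrt{u_i}|^2+|Y|^2$.
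\end{proof}

\section{Dissipation estimates and the energy identity}\label{sec:diss}
For $\bu\in\cD$ we put
\[
X=\frac{|\nabla\ph|}{\sqrt{b(\ph)}},\qquad W=\sqrt{b(\ph)}\,\nabla\Delta\ph,\qquad Z=\sqrt{b(\ph)}\,\nabla\mu\qquad\text{on }P,
\]
and extend them by zero. Let $p_i=u_i/v$ for $i\ge1$. The sum $\sum_{i<j}u_iu_j|\nabla(\mu_i-\mu_j)|^2$ is the variance of the vectors $\nabla\mu_i$ under the weights $u_i$. Splitting it according to the groups $\{0\}$ and $\{1,\dots,n\}$ gives
\begin{equation}\label{variance}
\frac{\fd}{\min_{i\ne j}K_{ij}}\ge|Z|^2+\sum_{i\ge1}u_i\Big|\frac{\nabla u_i}{u_i}-\frac{\nabla v}v\Big|^2=|Z|^2+v\sum_{i\ge1}\frac{|\nabla p_i|^2}{p_i}.
\end{equation}
From this and the Cauchy-Schwarz inequality we obtain
\begin{equation}\label{pointwise}
\sum_i\frac{|\nabla u_i|^2}{u_i}\lesssim\fd+X^2,\qquad|\nabla\bu|^2\lesssim\fd+|\nabla\ph|^2,\qquad|W|^2\lesssim\fd+X^2,\qquad|J_i|^2\lesssim b(u_i)\,\fd .
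\end{equation}
For $0<s\le1/4$ we fix $\chi_s\in C_c^\infty((0,1);[0,1])$, equal to one on $[s,1-s]$, with $|\chi_s'|\lesssim b^{-1}$ and $|\chi_s''|\lesssim b^{-2}$ uniformly in $s$.

\begin{lemma}[Bernis-type estimate]\label{lem:bernis}
For $\bu\in\cD$, $x\in\overline\Om$ and $0<r\le1$,
\begin{equation}\label{bernis}
\int_{B_r(x)}\big(|\nabla^2\ph|^3+X^6+|W|^2\big)\lesssim\int_{B_{2r}(x)}\fd+r^{d-6}.
\end{equation}
In particular, the corresponding integral over $\Om$ is $\lesssim1+D(\bu)$.
\end{lemma}
\begin{proof}
\step{Step 1: the Lions-Villani inequality}
Let $q\in[2,3]$ and suppose that $\ph\in W^{2,q}$. For $\phi=\ph+s$ or $\phi=1-\ph+s$, and smooth $\zeta\ge0$, the boundary condition gives
\[
(q-1)\into\zeta^{2q}\phi^{-q}|\nabla\phi|^{2q}=\into\phi^{1-q}\dv\big(\zeta^{2q}|\nabla\phi|^{2q-2}\nabla\phi\big).
\]
We apply Young's inequality and let $s\to0$. Since $1/b(\ph)=1/\ph+1/(1-\ph)$, we get, uniformly in $q$,
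\begin{equation}\label{LV}
\into\zeta^{2q}X^{2q}\lesssim\into\zeta^{2q}|\nabla^2\ph|^q+\into|\nabla\zeta|^{2q}.
\end{equation}
Thus $X\in L^4$ for every $\ph\in H^2_N$ with values in $[0,1]$, and $W\in L^2$ by \eqref{pointwise}.

\step{Step 2: $\ph\in W^{2,3}$}
For $2<p\le3$ let $G(t)=\operatorname{sign}(t)\min(|t|,N)^{p-1}$. Multiply $\Delta\ph$ by $\zeta^3\chi_s(\ph)G(\Delta\ph)\in H^1(\Om)$ and integrate by parts. The term containing $\chi_s'$ is bounded by $C_N\int_{\{0<b(\ph)<s\}}X^2$, which tends to zero with $s$. As $\Delta\ph=0$ a.e.\ outside $P$, we find
\begin{equation}\label{trunc}
\into\zeta^3G(\Delta\ph)\Delta\ph\le2\int_{\{|\Delta\ph|\le N\}}\zeta^3|\Delta\ph|^{p-2}|W|X+3\into\zeta^2|\nabla\zeta||G(\Delta\ph)|X .
\end{equation}
Take $\zeta=1$, use H\"older's inequality and let $N\to\infty$. Together with \eqref{LV} and the $L^p$ estimate for the Neumann problem, this yields
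\[
\|\nabla^2\ph\|_{L^p}^2\lesssim\|WX\|_{L^{p/2}}\lesssim\|W\|_{L^2}\|\nabla^2\ph\|_{L^q}^{1/2}\qquad\text{if }2<p\le\frac{4q}{q+1},
\]
uniformly in $p$ and $q$. The iterates of $q\mapsto4q/(q+1)$ starting at $2$ increase to $3$, so $\ph\in W^{2,q}$ for all $q<3$. We may now take $p=q$, which gives $\|\nabla^2\ph\|_{L^q}^{3/2}\lesssim\|W\|_{L^2}$, and let $q\to3$.

\step{Step 3: localization}
Let $r\le\rho<\rho'\le2r$ and $\Lambda=\int_{B_{2r}}\fd+r^d(\rho'-\rho)^{-6}$. For every $\vartheta>0$,
\[
\int_{B_\rho}X^6\lesssim\int_{B_{\rho'}}|\nabla^2\ph|^3+\Lambda,\qquad
\int_{B_\rho}|\nabla^2\ph|^3\lesssim\int_{B_{\rho'}}|\Delta\ph|^3+\Lambda,\qquad
\int_{B_\rho}|\Delta\ph|^3\le\vartheta\int_{B_{\rho'}}X^6+C_\vartheta\Lambda .
\]
The first inequality is \eqref{LV}. The second is the local $W^{2,3}$ estimate together with $|\ph|\le1$. For the third, \eqref{trunc} with $p=3$ and $N\to\infty$ gives $\int\zeta^3|\Delta\ph|^3\lesssim\int\zeta^3(|W|X)^{3/2}+|\nabla\zeta|^3X^3$, and we use \eqref{pointwise} and Young's inequality. Chaining the three over intermediate radii, we get $\int_{B_\rho}X^6\le\frac12\int_{B_{\rho'}}X^6+C\Lambda$. The iteration lemma \cite[Ch.~V, Lemma 3.1]{Gi} removes the first term on the right. The other two terms of \eqref{bernis} are then bounded by the above inequalities and \eqref{pointwise}.
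\end{proof}

This integrability is what the chain rule requires.

\begin{proposition}[Energy identity]\label{prop:identity}
Let $\bu$ be a solution and $\zeta\in C^\infty(\overline\Om)$. In the sense of locally absolutely continuous functions on $[0,\infty)$,
\begin{equation}\label{chain}
\frac d{dt}\into\zeta\sum_iu_i\ln u_i=-\sum_i\int_{\{u_i>0\}}J_i\cdot\nabla(\zeta\ln u_i),\qquad
\frac d{dt}\into\frac\zeta2|\nabla\ph|^2=\int_PJ_0\cdot\nabla\dv(\zeta\nabla\ph).
\end{equation}
Consequently, $\bu$ is continuous for $\|\cdot\|_E$ and
\begin{equation}\label{identity}
E(\bu(t_2))+\int_{t_1}^{t_2}D(\bu)\,dt=E(\bu(t_1))\qquad\text{for all }0\le t_1\le t_2 .
\end{equation}
\end{proposition}
\begin{proof}
For the first formula, test the equations with $\zeta\ln(u_i+s)$, sum over $i$ and let $s\to0$. Dominated convergence applies by \eqref{pointwise} and Lemma~\ref{lem:bernis}.

For the second, let $\ph_s=\int_0^\ph\chi_s$ and $\Xi_s=\dv(\zeta\nabla\ph_s)$. By Lemma~\ref{lem:bernis}, $\Xi_s\in L^2(0,T;H^1)\cap L^3(\Om\times(0,T))$. The derivative
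\[
\partial_t\ph_s=\dv(\chi_s(\ph)J_0)-\chi_s'(\ph)\nabla\ph\cdot J_0
\]
lies in the dual space, because its last term is in $L^{3/2}$. The usual regularization in time thus shows that $\ph_s\in C([0,T];H^1)$ and
\[
\Big[\into\frac\zeta2\chi_s(\ph)^2|\nabla\ph|^2\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int_PJ_0\cdot\nabla\big(\chi_s(\ph)\Xi_s\big).
\]
Expanding the derivative, we find, uniformly in $s$,
\[
\sqrt{b(\ph)}\,\big|\nabla(\chi_s(\ph)\Xi_s)\big|\le C_\zeta\big(1+|W|+(1+X)|\nabla^2\ph|+X^3\big)\in L^2(\Om\times(0,T)).
\]
Since $|J_0|^2\lesssim b(\ph)\fd$, we may let $s\to0$ by dominated convergence.

Taking $\zeta=1$ and adding $\frac d{dt}\into b(\ph)=2\into J_0\cdot\nabla\ph$ with the appropriate weights gives \eqref{identity}. Finally, $\nabla\ph$ is weakly continuous in $L^2$ and its norm is continuous.
\end{proof}

\section{Stationary solutions}\label{sec:stat}
Let $\cS$ be the set of smooth $\bu\in\cA$ with $0<\ph<1$ on $\overline\Om$ and
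\begin{equation}\label{EL}
-\eps\Delta\ph+f'(\ph)=\text{const}\ \text{ in }\Om,\qquad\partial_n\ph=0\ \text{ on }\partial\Om,\qquad u_i=\pi_i(1-\ph)\quad(i\ge1).
\end{equation}
These are the optimality conditions of \cite[Theorem 2.4]{CEMP}. A degenerate mobility could allow other stationary states, with different chemical potentials in regions divided by a pure phase. The logarithm excludes them.

\begin{lemma}\label{lem:sep}
There is $\delta_0>0$, depending only on $\beta$ and $\ph^c$, with the following property. If $\ph\in H^2_N$ has values in $[0,1]$ and mean $\ph^c$, and $\mu$ is locally constant on $P$, then $2\delta_0\le\ph\le1-2\delta_0$, $\mu$ is constant and $\ph\in C^\infty(\overline\Om)$.
\end{lemma}
\begin{proof}
The set $P$ is not empty, as $\ph$ is continuous and $0<\ph^c<1$. Let $U$ be a component of $P$, on which $\mu=c$. Choose $\sigma>0$ with $f'<c$ on $(0,\sigma)$ and $f'>c$ on $(1-\sigma,1)$. Multiply $\Delta\ph$ by $\mathbf 1_U\chi_s(\ph)(\sigma-\ph)_+\in H^1(\Om)$ and let $s\to0$. As $X\in L^2$, the term with $\chi'_s$ disappears and
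\[
\int_U(\sigma-\ph)_+\Delta\ph=\int_{U\cap\{\ph<\sigma\}}|\nabla\ph|^2\ge0 .
\]
But $\Delta\ph<0$ on the open set $U\cap\{\ph<\sigma\}$, which must therefore be empty. In the same way $\ph\le1-\sigma$ on $U$. So $U$ is closed in $\Om$, hence $U=\Om$, and elliptic regularity applies.

It remains to bound $c$, the mean of $f'(\ph)$. We argue as in \cite{MZ}. Testing with $\ph-\ph^c$ gives $\into f'(\ph)(\ph-\ph^c)\le0$, while $f'(s)(s-\ph^c)\ge c_1|f'(s)|-c_2$ with $c_1,c_2>0$ depending only on $\beta$ and $\ph^c$.
\end{proof}

\begin{theorem}[Classification]\label{thm:stat}
A state $\bu\in\cD$ is a time-independent solution if and only if $\bu\in\cS$. The set $\cS$ is compact in $H^2$.
\end{theorem}
\begin{proof}
A time-independent solution has $D(\bu)=0$ by \eqref{identity}. By \eqref{variance} and Lemma~\ref{lem:sep}, $\ph$ solves \eqref{EL} and each $p_i$ is constant, so $p_i=\pi_i$. Conversely, all fluxes vanish on $\cS$. Compactness follows from the uniform bounds of Lemma~\ref{lem:sep} and elliptic regularity.
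\end{proof}

We need a version of this result for small dissipation. On $\cA$ we have $E=E_0+\cH+\text{const}$, where
\begin{equation}\label{split}
E_0(\ph)=\into\frac\eps2|\nabla\ph|^2+f(\ph),\qquad\cH(\bu)=\sum_{i\ge1}\into u_i\ln\frac{u_i}{\pi_iv}\ge\frac12\sum_{i\ge1}\|u_i-\pi_iv\|_{L^2}^2 .
\end{equation}

\begin{lemma}\label{lem:small}
There is $\eta>0$ such that $D(\bu)\le\eta$ implies $\delta_0\le\ph\le1-\delta_0$ and
\begin{equation}\label{small}
\|\ph\|_{H^3}\lesssim1,\qquad\|\nabla\mu\|_{L^2}^2+\sum_{i\ge1}\|u_i-\pi_iv\|_{H^1}^2+\cH(\bu)\lesssim D(\bu).
\end{equation}
If $D(\bu^k)\to0$, a subsequence converges in $H^1$ to some $\bu^*\in\cS$, with $\ph^k\to\ph^*$ in $H^2$.
\end{lemma}
\begin{proof}
Let $D(\bu^k)\to0$. By Lemma~\ref{lem:bernis}, a subsequence of $\ph^k$ converges to some $\ph^*$, weakly in $H^2_N$ and uniformly. On compact subsets of $\{0<\ph^*<1\}$, \eqref{variance} shows that $\nabla\mu^k\to0$ in $L^2$. Lemma~\ref{lem:sep} thus applies to $\ph^*$, and $\delta_0\le\ph^k\le1-\delta_0$ for large $k$. This proves the existence of $\eta$.

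If $D(\bu)\le\eta$, \eqref{variance} gives $\|\nabla\mu\|_{L^2}^2+\sum_i\|\nabla p_i\|_{L^2}^2\lesssim D(\bu)$, and the $H^3$ bound follows. Since $\pi_i$ is the mean of $p_i$ with weight $v$, we have $\|p_i-\pi_i\|_{H^1}^2\lesssim D(\bu)$. As $\cH\le\sum_i\into v(p_i-\pi_i)^2/\pi_i$, we obtain \eqref{small}, and with it the last assertion.
\end{proof}

\section{Long-time behaviour}\label{sec:long}
For $\bu^*\in\cS$, $\bu\in\cA$ and $\bz=\bu-\bu^*$, \eqref{EL} gives
\begin{equation}\label{relative}
E(\bu)-E(\bu^*)=\into\sum_iu_i\ln\frac{u_i}{u_i^*}+\frac\eps2|\nabla z_0|^2-\beta z_0^2 .
\end{equation}
The sum is comparable to $|\bz|^2$, and $\|z_0\|_{L^2}^2\le\|z_0\|_{H^1}\|z_0\|_*$. Therefore
\begin{equation}\label{compare}
|E(\bu)-E(\bu^*)|\lesssim\|\bz\|_E^2\lesssim|E(\bu)-E(\bu^*)|+\|\bz\|_*^2 .
\end{equation}

\subsection{Convergence for arbitrary parameters}
Since $f$ is analytic on $(0,1)$, the \L ojasiewicz-Simon inequality holds in the following form, see \cite[Section 6]{AW} and \cite{Ch}. For each $\bu^*\in\cS$ there are $\theta\in(0,1/2]$ and $C$ such that
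\begin{equation}\label{LS}
|E_0(\ph)-E_0(\ph^*)|^{1-\theta}\le C\Big\|\mu-\frac1{|\Om|}\into\mu\Big\|_{L^2}
\end{equation}
for all $\ph\in H^2_N$ of mean $\ph^c$ in an $H^2$-neighbourhood of $\ph^*$. We turn it into a global inequality for the degenerate dissipation.

\begin{lemma}\label{lem:LS}
The set $E(\cS)$ is finite, and there is $\theta\in(0,1/2)$ such that
\[
D(\bu)\gtrsim\min\big\{1,\operatorname{dist}(E(\bu),E(\cS))\big\}^{2-2\theta}\qquad\text{for all }\bu\in\cD .
\]
\end{lemma}
\begin{proof}
Cover the compact set $\cS$ by finitely many open neighbourhoods in which \eqref{LS} holds, with a common exponent $\theta<1/2$. In each of them $E$ is constant on $\cS$. If $D(\bu)$ is small enough, Lemma~\ref{lem:small} shows that $\ph$ lies in one of them and that $|E(\bu)-E(\bu^*)|\lesssim D(\bu)^{1/(2-2\theta)}+D(\bu)$. Otherwise the claim is trivial.
\end{proof}

We call $\bu^*\in\cS$ \emph{nondegenerate} if $-\eps\Delta\phi+f''(\ph^*)\phi$ is nonconstant for every nonzero $\phi\in H^2_N$ of mean zero.

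\begin{theorem}[Convergence to a single equilibrium]\label{thm:conv}
Let $\eps,\beta,K_{ij}>0$ be arbitrary. For every solution $\bu$ there are $\bu^\infty\in\cS$ and $C>0$ such that
\[
\|\bu(t)-\bu^\infty\|_E\le C(1+t)^{-\theta/(1-2\theta)}\qquad\text{for all }t\ge0 .
\]
If $\bu^\infty$ is nondegenerate, the convergence is exponential.
\end{theorem}
\begin{proof}
As $E\ge0$, \eqref{identity} provides $t_k\to\infty$ with $D(\bu(t_k))\to0$. By Lemma~\ref{lem:small} we may assume that $\bu(t_k)\to\bu^\infty\in\cS$ in $H^1$. Then $e(t)=E(\bu(t))-E(\bu^\infty)$ decreases to zero. Once $e$ is smaller than $1$ and than half of every gap of $E(\cS)$, Lemma~\ref{lem:LS} reads $-e'=D\gtrsim e^{2-2\theta}$. Hence $e(t)=O(t^{-1/(1-2\theta)})$. Moreover,
\[
\|\partial_t\bu\|_*\lesssim\sqrt D\lesssim e^{\theta-1}D=-\theta^{-1}(e^\theta)'
\]
while $e>0$, and $\bu$ is constant on any interval where $e=0$. It follows that
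\begin{equation}\label{length}
\|\bu(t')-\bu(t)\|_*\lesssim e(t)^\theta\qquad\text{for }t'\ge t .
\end{equation}
Letting $t'=t_k\to\infty$ and using \eqref{compare}, we obtain $\|\bu(t)-\bu^\infty\|_E\lesssim e(t)^\theta$.

If $\bu^\infty$ is nondegenerate, the inverse function theorem gives $\|\ph-\ph^\infty\|_{H^2}\le C\|\nabla\mu\|_{L^2}$ near $\ph^\infty$. At large times with $D\le\eta$, $\ph(t)$ is close to $\ph^\infty$ in $H^2$ by \eqref{small} and interpolation. Then $e\le CD$ by \eqref{compare} and \eqref{small}. This is also true when $D>\eta$, so the above argument applies with $\theta=1/2$.
\end{proof}

\subsection{The exact range of exponential stability}
Let $V=\{a\in\R^{n+1}:\sum_ia_i=0\}$ and $\mathbf e=(1,0,\dots,0)^T$. The symmetric matrix $M^c=M(\bu^c)$ has range $V$ and is positive definite on $V$. On the Neumann eigenspace with eigenvalue $\lambda$, the linearization of \eqref{system} at $\bu^c$ is $a'=-A_\lambda a$, where
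\[
A_\lambda=\lambda M^cH_\lambda:V\to V,\qquad H_\lambda=\diag(1/u_i^c)+(\eps\lambda-2\beta)\mathbf e\mathbf e^T .
\]
The map $A_\lambda$ is self-adjoint for the product $a\cdot(M^c)^{-1}a'$. The least eigenvalue of $A_{\lambda_1}$ is
\[
\gamma=\lambda_1\min_{a\in V\setminus\{0\}}\frac{a\cdot H_{\lambda_1}a}{a\cdot(M^c)^{-1}a},\qquad\text{where}\quad
a\cdot H_\lambda a=\big(\eps\lambda+f''(\ph^c)\big)a_0^2+\sum_{i\ge1}\frac{(a_i+\pi_ia_0)^2}{u_i^c}.
\]
So $\gamma$ has the sign of $\eps\lambda_1+f''(\ph^c)$. For $n=1$ one finds $\gamma=K_{01}\lambda_1\big(1+b(\ph^c)(\eps\lambda_1-2\beta)\big)$.

We now write $\bz=\bu-\bu^c$ and $e=E(\bu)-E(\bu^c)$, which is the relative energy of \cite{CEMP}. Let $\psi$ be a normalized eigenfunction for $\lambda_1$ and $\hat\bz=\into\bz\psi$. Every solution satisfies
\begin{equation}\label{mode}
|\hat\bz'+A_{\lambda_1}\hat\bz|\lesssim D+\|\bz\|_E^2\qquad\text{for a.e. }t.
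\end{equation}
Indeed, the left side is always $\lesssim1+\sqrt D$, which suffices when $D>\eta$. When $D\le\eta$, the flux differs from its linearization by $O(|\bz|(|\nabla\bz|+|\nabla\Delta z_0|))$, and \eqref{small} gives
\begin{equation}\label{zbound}
\|\bz\|_{H^1}+\|z_0\|_{H^3}\lesssim\sqrt D+\|\bz\|_E .
\end{equation}

\begin{theorem}[Global exponential stability]\label{thm:sharp}
There exist $C,\lambda>0$ such that all solutions satisfy
\begin{equation}\label{GES}
\|\bu(t)-\bu^c\|_E^2\le C\exp(-\lambda t)\,\|\bu(0)-\bu^c\|_E^2\qquad(t\ge0)
\end{equation}
if and only if $\cS=\{\bu^c\}$ and $\gamma>0$. In that case every $\lambda<2\gamma$ is admissible, and no $\lambda>2\gamma$ is. Both conditions hold if
\begin{equation}\label{threshold}
\beta<2+\frac{\eps\lambda_1}2,
\end{equation}
and \eqref{threshold} is also necessary when $m_0=|\Om|/2$.
\end{theorem}
\begin{proof}
\step{Step 1: small dissipation}
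Assume $\cS=\{\bu^c\}$ and $0<\lambda<2\gamma$. We claim that $D\ge\lambda e$ whenever $D$ is small enough. If not, there are $\bu^k$ with $D_k\to0$ and $D_k<\lambda e_k$. By Lemma~\ref{lem:small}, $\sigma_k=\|\bz^k\|_E\to0$, and $D_k\lesssim\sigma_k^2$ by \eqref{compare}. By \eqref{zbound} we may assume that $\bz^k/\sigma_k\rightharpoonup\bz$ in $H^1$ and $z_0^k/\sigma_k\rightharpoonup z_0$ in $H^3$, so that $\|\bz\|_E=1$, and that $\bu^k\to\bu^c$ a.e.

Let $a^l\in V$ be the coefficients of $\bz$ in the Neumann eigenbasis, with eigenvalues $\lambda_l\ge\lambda_1$. Taylor's formula in \eqref{relative} and the strong convergence give
\[
e_k/\sigma_k^2\to Q/2,\qquad Q=\sum_la^l\cdot H_{\lambda_l}a^l>0 .
\]
Put $\nu_i=z_i/u_i^c-\delta_{i0}(\eps\Delta z_0+2\beta z_0)$. Then $F_{ij}^k/\sigma_k\rightharpoonup u_i^cu_j^c\nabla(\nu_i-\nu_j)$ in $L^2$. By convexity of $(F,s)\mapsto|F|^2/s$,
\[
\liminf\frac{D_k}{\sigma_k^2}\ge\sum_{i<j}K_{ij}u_i^cu_j^c\into|\nabla(\nu_i-\nu_j)|^2=\sum_lA_{\lambda_l}a^l\cdot H_{\lambda_l}a^l\ge\gamma Q .
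\]
The last step uses that $A_{\lambda_l}$ has an $H_{\lambda_l}$-orthogonal eigenbasis with eigenvalues at least $\gamma$. This contradicts $\lambda<2\gamma$.

\step{Step 2: sufficiency}
Lemma~\ref{lem:bernis} gives $e\lesssim(1+D)^{1/3}$. Together with Step 1, this shows that $D\gtrsim e$ on $\cD$, and that $D\ge\lambda e$ unless $D\ge\eta'$ and $e\le L'$, for some $\eta',L'>0$ depending on $\lambda$. Along a solution, $e\ge0$ by Theorem~\ref{thm:conv}. By \eqref{identity}, the exceptional times have measure at most $L'/\eta'$. Thus
\[
e(t)\le e(0)\exp\big(-\lambda(t-L'/\eta')\big).
\]
Since $D\gtrsim e$, \eqref{length} holds with $\theta=1/2$ for all $t\geq0$. By \eqref{compare}, $e$ is then comparable to $\|\bz\|_E^2$, which proves \eqref{GES}.

\step{Step 3: necessity}
Assume \eqref{GES}. Clearly $\cS=\{\bu^c\}$. Let $A_{\lambda_1}a=\gamma a$ with $|a|=1$, and take a solution starting at $\bu^c+\sigma a\psi$, with $\sigma$ small. Then $\int_0^\infty(D+\|\bz\|_E^2)\,dt=O(\sigma^2)$, so \eqref{mode} gives $\hat\bz(t)/\sigma\to\exp(-\gamma t)a$ as $\sigma\to0$. Hence $\exp(-2\gamma t)\le C'\exp(-\lambda t)$ for all $t$, that is, $\lambda\le2\gamma$.

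\step{Step 4: the explicit condition}
We have $f''\ge4-2\beta$, with equality at $1/2$. So \eqref{threshold} implies $\gamma>0$, and is equivalent to it when $\ph^c=1/2$. Testing \eqref{EL} with $z_0$ gives $(\eps\lambda_1+4-2\beta)\|z_0\|_{L^2}^2\le0$, so \eqref{threshold} also implies $\cS=\{\bu^c\}$.
\end{proof}

\begin{remark}
The mass-dependent condition $2\beta<1/\ph^c+\eps\lambda_1$ of \cite[Corollary 3.2]{CEMP} does not imply \eqref{GES}. It holds for $\ph^c=1/10$ and $\beta=4$, but then $f(\ph^c)>0=f(0)=f(1)$, so for small $\eps$ a smoothed two-phase state has less energy than $\bu^c$. The discrepancy comes from the proof of \cite[Lemma 3.1]{CEMP}, where Jensen's inequality is applied to a term whose coefficient may be negative.
\end{remark}

\subsection{Limits and local minimizers}
We call $\bu^*\in\cS$ \emph{stable} if, for each $\rho>0$, all solutions that start close enough to $\bu^*$ stay within distance $\rho$ of it. The following is the analogue of a finite-dimensional result of Absil and Kurdyka \cite{AK}.

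\begin{proposition}\label{prop:stable}
A state $\bu^*\in\cS$ is stable if and only if it is a local minimizer of $E$ in $(\cA,\|\cdot\|_E)$.
\end{proposition}
\begin{proof}
Suppose that $\bu^*$ minimizes $E$ in a ball, and let $\sigma=\|\bu(0)-\bu^*\|_E$ be small. While $\bu$ stays in the ball, $0\le E(\bu)-E(\bu^*)\lesssim\sigma^2$. The proof of \eqref{length} and \eqref{compare} then give $\|\bu(t)-\bu^*\|_E\lesssim\sigma^{2\theta}$. By continuity, $\bu$ never leaves the ball.

If $\bu^*$ is not a local minimizer, there are states of lower energy arbitrarily close to it. After applying the Neumann heat flow for a short time, we may take them smooth. Solutions with these data converge to elements of $\cS$ of lower energy. These are at a fixed distance from $\bu^*$, because $E(\cS)$ is finite.
\end{proof}

An unstable stationary state is trivially its own limit, so the conjecture of \cite{CEMP} is best read as a statement about generic data. It fails in that form too.

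\begin{theorem}\label{thm:counter}
Assume that $\lambda_1$ is simple, that $\into\psi^3\ne0$, that $\ph^c\ne1/2$ and that $2\beta=\eps\lambda_1+1/b(\ph^c)$. Then $\bu^c$ is not a local minimizer of $E$, either for $\|\cdot\|_E$ or for the $L^\infty$ norm. However, there is a nonempty open set $\mathcal O\subset\cA$ such that every solution starting in $\mathcal O$ converges to $\bu^c$ and satisfies $\inf_{t\geq0}(1+t)\|\bu(t)-\bu^c\|_{L^2}>0$.
\end{theorem}
\begin{proof}
We have $f''(\ph^c)=-\eps\lambda_1$ and $f'''(\ph^c)\ne0$. Choose the sign of $\psi$ so that $\kappa=\frac16f'''(\ph^c)\into\psi^3>0$. The kernel of $A_{\lambda_1}$ is spanned by $a=(1,-\pi_1,\dots,-\pi_n)$. At $\bu^c+\sigma a\psi$ we have $e=\kappa\sigma^3+O(\sigma^4)$, which proves the first claim.

\step{Step 1: the energy}
Let $l$ be the linear form on $V$ with $l\circ A_{\lambda_1}=0$ and $l(a)=1$. Write $z_0=\xi\psi+z^\perp$ with $z^\perp$ orthogonal to $\psi$, and set
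\[
\alpha=l(\hat\bz),\qquad N=\|z^\perp\|_{H^1}+\sum_{i\ge1}\|u_i-\pi_iv\|_{L^2}.
\]
Then $\alpha=\xi+O(N)$, and $\|\bz\|_E$ is comparable to $|\alpha|+N$. As $\lambda_1$ is simple, $\into|\nabla z^\perp|^2-\lambda_1|z^\perp|^2\gtrsim\|z^\perp\|_{H^1}^2$. We expand $f$ to third order and use \eqref{split} and $H^1\subset L^4$. For $\|\bz\|_E\le\rho$, with $\rho$ small, this gives $e\ge\kappa\alpha^3+cN^2-C\alpha^4$ with $c>0$. Hence
\begin{equation}\label{cubic}
e\gtrsim\|\bz\|_E^3\qquad\text{if }\alpha\ge0\text{ and }\|\bz\|_E\le\rho .
\end{equation}

\step{Step 2: the dynamics}
Let $\|\bz\|_E\le\rho$. If $D\le\eta$, then
\[
\into\mu z^\perp=\eps\into\big(|\nabla z^\perp|^2-\lambda_1|z^\perp|^2\big)+O\big(\|\bz\|_E^2\|z^\perp\|_{L^2}\big),
\]
so \eqref{small} gives $N\lesssim\sqrt D+\|\bz\|_E^2$. This bound is trivial if $D>\eta$. For small $\rho$ we conclude that $\|\bz\|_E^2\lesssim\alpha^2+D$. By \eqref{mode}, $|\alpha'|\le C_0(\alpha^2+D)$, with $C_0$ independent of $\rho$.

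Put $\omega=\alpha-2C_0e$. Since $e^2\lesssim\rho^2(\alpha^2+D)$, we have $\alpha^2\le4\omega^2+D$ for small $\rho$. Using $e'=-D$, we arrive at
\begin{equation}\label{riccati}
\omega'\ge-4C_0\omega^2 .
\end{equation}

\step{Step 3: conclusion}
Let $\mathcal O=\{\alpha>0,\ \omega>0,\ \|\bz\|_E<\rho'\}$, with $\rho'$ small. It contains $\bu^c+\sigma a\psi$ for small $\sigma>0$. Consider a solution starting in $\mathcal O$. As long as $\alpha\ge0$ and $\|\bz\|_E\le\rho$, \eqref{cubic} and \eqref{riccati} give
\[
\|\bz(t)\|_E^3\lesssim e(t)\le e(0)\lesssim\rho'^2,\qquad\alpha(t)\ge\omega(t)\ge\big(\omega(0)^{-1}+4C_0t\big)^{-1}.
\]
By continuity, these bounds hold for all $t$. As $E(\cS)$ is finite and $\rho'$ is small, Theorem~\ref{thm:conv} forces $e(t)\to0$, and so $\bz(t)\to0$. The lower bound follows from $\alpha\lesssim\|\bz\|_{L^2}$.
\end{proof}

\begin{remark}
Such domains exist for $d=2,3$. On a triangle with angles $\pi/6,\pi/3,\pi/2$, reflection shows that $\lambda_1$ is simple, with eigenfunction $\sum_{j=1}^3\cos(k_j\cdot x)$, where the $k_j$ have equal length and sum zero. The cube of this function has mean $3/2$. The same holds on a thin prism over the triangle. Both properties pass to nearby smooth convex domains, because Neumann eigenvalues and simple eigenfunctions are continuous among uniformly Lipschitz domains \cite[Section 2.3]{He}.
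\end{remark}

\section{Eventual regularity and separation}\label{sec:reg}
Theorem~\ref{thm:conv} leaves open whether a species can vanish on small sets at arbitrarily late times. We now exclude this.

\begin{theorem}\label{thm:reg}
For every solution there are $T,C,\delta>0$ such that, for $x,y\in\overline\Om$ and $s,t\ge T$,
\[
|\bu(x,t)-\bu(y,s)|\le C\big(|x-y|^{1/2}+|t-s|^{1/4}\big),\qquad u_i(x,t)\ge\delta\quad(i=0,\dots,n).
\]
Moreover, $\|\bu(t)-\bu^\infty\|_{L^\infty}\le C\|\bu(t)-\bu^\infty\|_{L^2}^{1/(d+1)}\to0$.
\end{theorem}

Fix a solution, choose $\delta>0$ with $u_i^\infty\ge4\delta$ for all $i$, and let $A=1+3\|\nabla\ph^\infty\|_{L^\infty}$. Constants may now depend on $\delta$ and $A$, but not on $R$ or $T$. Let $g_0=(\fd+|\nabla\ph|^2)^{1/2}$, so that $|\nabla\bu|+|\bJ|\lesssim g_0$. We write $\langle\bu\rangle_{x,R}(t)$ for the mean of $\bu(t)$ on $B_R(x)$, and
\[
[F]_{R,T}=\sup_{x\in\R^d,\ t\ge T}\Big(R^{-d-2}\int_t^{t+R^2}\!\!\int_{B_R(x)}|F|^2\Big)^{1/2}.
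\]
In convolutions, functions are extended by zero outside $\Om$. With $\Gamma_\ell(x)=\ell^{-d}(1+|x|/\ell)^{-d-2}$, translation invariance gives
\begin{equation}\label{conv}
[\Gamma_\ell*|F|]_{R,T}\lesssim[(\Gamma_\ell*|F|^2)^{1/2}]_{R,T}\lesssim[F]_{R,T}.
\end{equation}
For dyadic $R\le1$, let $\mathrm H(R,T)$ be the statement
\[
[g_0]_{\rho,T}\le A\rho^{-1/2}\qquad\text{for all dyadic }\rho\in[R,1].
\]
The main step is to pass from one scale to the next after a short waiting time.

\begin{proposition}\label{prop:iterate}
There is $R_1>0$ with the following property. Suppose that $R\le R_1$, that $\mathrm H(R,T)$ holds, and that $\langle u_i\rangle_{x,R}(t)\ge2\delta$ for all $i$, $x\in\overline\Om$ and $t\ge T$. Then $\mathrm H(R/2,T+4\sqrt R)$ holds.
\end{proposition}
\begin{proof}
We take $R$ small and put
\[
r=R^{7/6},\qquad\tau=R^{1/2},\qquad L=\ln(1/R),\qquad S=e^{r^2\Delta},
\]
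where $\Delta$ is the Neumann Laplacian. We shall estimate $\tilde\bu=S^4\bu$ by linear theory, and $\bu-\tilde\bu$ by the local energy identity.

By Lemma~\ref{lem:osc}, the mean of $|\bu-\langle\bu\rangle_{y,R}|^2$ on $B_r(y)$ is $\lesssim(R/r)^dR\le R^{1/2}$. For $\ell\ge r$, the kernel $\Gamma_\ell$ is comparable to a constant on balls of radius $r$, and its first moment is $O(\ell)$. Using Lemma~\ref{lem:osc} again, we get for $s,t\ge T$ and $x,y\in\overline\Om$
\begin{equation}\label{close}
\big(\Gamma_\ell*|\bu(s)-\langle\bu\rangle_{x,R}(t)|^2\big)(y)\lesssim R^{1/2}+\ell+|x-y|+|t-s|^{1/2}.
\end{equation}
In particular $|\tilde\bu(x,t)-\langle\bu\rangle_{x,R}(t)|\lesssim R^{1/4}$, so $\tilde u_i\ge\delta$ for $t\ge T$.

\step{Step 1: the degenerate set}
Let $\Sigma=\{\ph\notin[\delta,1-\delta]\}$, and fix $t\ge T$ with $\bu(t)\in\cD$. Suppose that $\int_{B_{2r}(y)}\fd\le r^{d-6}$. By \eqref{bernis} and Morrey's inequality, the oscillation of $\ph$ on $B_{cr}(y)$ is $\lesssim c^{1/2}$ for small $c$. With \eqref{close} we get
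\[
|\ph(y,t)-\langle\ph\rangle_{y,R}(t)|\lesssim c^{1/2}+c^{-d/2}R^{1/4}.
\]
Choosing $c$ and then $R$ small, we find $(y,t)\notin\Sigma$. Thus $r^{d-6}\le\int_{B_{2r}(y)}\fd$ at every point of $\Sigma$. We cover each time slice of $\Sigma$ by balls $B_r(y)$ centred in it, whose doubles have bounded overlap, and apply \eqref{bernis} to each. This shows that
\begin{equation}\label{g}
g=\Big(g_0^2+\mathbf 1_\Sigma\big(|\nabla^2\ph|^3+X^6+|W|^2+r^{-6}\big)\Big)^{1/2}\qquad\text{satisfies}\qquad[g]_{R,T}\lesssim R^{-1/2}.
\end{equation}
Split $\Delta\ph=h_1+h_2$ with $h_1=\chi_\delta(\ph)\Delta\ph$. Outside $\Sigma$ we have $|\nabla h_1|=|\nabla\Delta\ph|\lesssim g_0$. On $\Sigma$ we use $|\Delta\ph|^2|\nabla\ph|^2\le|\Delta\ph|^3+|\nabla\ph|^6$ and $r^{-2}|\Delta\ph|^2\le|\Delta\ph|^3+r^{-6}$. Hence
\begin{equation}\label{h}
|\nabla h_1|\lesssim g,\qquad|h_2|\lesssim rg\mathbf 1_\Sigma .
\end{equation}

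\step{Step 2: frozen coefficients}
Fix $Q=B_R(x_0)\times(t_0,t_0+R^2)$ with $x_0\in\overline\Om$ and $t_0\ge T+\tau$, and write $[F]_Q^2=R^{-d-2}\int_Q|F|^2$. Let $\bar\bu=\langle\bu\rangle_{x_0,R}(t_0)$, $\bar M=M(\bar\bu)$ and $\bar A=\bar M(\diag(1/\bar u_i)-2\beta\mathbf e\mathbf e^T)$. Define $G$ by
\[
\bJ=\bar A\nabla\bu-\eps\bar M\mathbf e\,\nabla h_1+G .
\]
The matrices $M(\bu)$ and $M(\bu)\diag(1/u_i)$ are polynomial in $\bu$, so $|G|\lesssim|\bu-\bar\bu|g$ outside $\Sigma$. On $\Sigma$ we have $|G|\lesssim g$ and $|\bu-\bar\bu|\ge\delta$. Therefore, when tested with Neumann eigenfunctions,
\begin{equation}\label{frozen}
\partial_t\bu=\bar A\Delta\bu-\eps\bar M\mathbf e\,\Delta^2\ph+\cN,\qquad\cN=\dv G+\eps\bar M\mathbf e\,\Delta h_2,\qquad|G|+\frac{|h_2|}r\lesssim|\bu-\bar\bu|\,g .
\end{equation}
Let $\mathcal T=\nabla^a\Delta^le^{s_1\Delta-s_2\Delta^2}$ be as in Lemma~\ref{lem:kernel}, with scale $r\le\ell\lesssim R^{1/8}$. Then
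\[
|\mathcal T\cN|\lesssim\ell^{-a-2l-1}\big(\Gamma_\ell*|\bu-\bar\bu|^2\big)^{1/2}\big(\Gamma_\ell*g^2\big)^{1/2}.
\]
On $Q$, shifted back in time by $s\in[0,\tau]$, the middle factor is $\lesssim R^{1/16}$ by \eqref{close}. With \eqref{conv} and \eqref{g},
\begin{equation}\label{gain}
[\mathcal T\cN(\cdot-s)]_Q\lesssim\ell^{-a-2l-1}R^{-7/16}\qquad(0\le s\le\tau).
\end{equation}

\step{Step 3: the smoothed solution}
Let $\kappa=\eps\bar M_{00}$, which is bounded above and below. For $1\le j\le4$, the component $0$ of \eqref{frozen} gives
\begin{equation}\label{duhamel}
S^j\ph(t)=S^je^{-\kappa\tau\Delta^2}\ph(t-\tau)+\int_0^\tau S^je^{-\kappa s\Delta^2}\big(\bar A\dv\nabla\bu+\cN\big)_0(t-s)\,ds .
\end{equation}
The scale of the operator under the integral is comparable to $\ell=r+s^{1/4}$, for which $\int_0^\tau\ell^{-2}ds\lesssim\tau^{1/2}$ and $\int_0^\tau\ell^{-4}ds\lesssim L$. We apply $\nabla$ and use Lemma~\ref{lem:kernel}, \eqref{conv} and \eqref{gain}. As $Q$ is arbitrary,
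\begin{equation}\label{lin1}
[\nabla S^j\ph]_{R,T+\tau}\lesssim\tau^{-1/4}+\tau^{1/2}R^{-1/2}\lesssim R^{-1/4}.
\end{equation}

Next we eliminate the fourth-order term. Let $\Pi=I-\bar M\mathbf e\mathbf e^T/\bar M_{00}$. The function $q=\Pi(\bu-\bar\bu)$ takes values in $V_0=\{a\in V:a_0=0\}$, and $\Pi\bar M\mathbf e=0$. Hence
\[
\partial_tq=B\Delta q+\bar c\,\Delta\ph+\Pi\cN,\qquad B=\Pi\bar M\diag(1/\bar u_i),
\]
with a bounded constant vector $\bar c\in V_0$. The Schur complement $\Pi\bar M$ is symmetric and nonnegative, and its kernel is spanned by $\mathbf e$ and $(1,\dots,1)$. So $B$ is self-adjoint and positive definite on $V_0$ for the product $\sum_ia_ia_i'/\bar u_i$, uniformly in $\bar\bu$ by compactness. After diagonalizing $B$ we have scalar heat equations. We apply $\nabla S^j$, $2\le j\le4$, to their Duhamel formulas on $(t-\tau,t)$, and write $S^j\Delta\ph=S^{j-1}\dv\nabla S\ph$. The scale is now $r+s^{1/2}$, and $\int_0^\tau(r+s^{1/2})^{-2}ds\lesssim L$. For $t_0\ge T+2\tau$ we obtain $[\nabla S^jq]_Q\lesssim\tau^{-1/2}+L(R^{-1/4}+R^{-7/16})$. Together with \eqref{lin1},
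\begin{equation}\label{lin2}
[\nabla S^j\bu]_{R,T+2\tau}\lesssim LR^{-7/16}\qquad(2\le j\le4).
\end{equation}

We return to \eqref{duhamel} with $j=3,4$, apply $\nabla\Delta$, and write $S^j\Delta\bu=S^{j-2}\dv\nabla S^2\bu$. By \eqref{lin2} and \eqref{gain},
\[
[\nabla\Delta S^j\ph]_{R,T+3\tau}\lesssim\tau^{-3/4}+L^2R^{-7/16}\lesssim L^2R^{-7/16}.
\]
Finally, $\partial_t\tilde\bu=\bar AS^2\dv\nabla S^2\bu-\eps\bar M\mathbf e\,S\dv\nabla\Delta S^3\ph+S^4\cN$. Altogether,
\begin{equation}\label{F1}
F_1=|\nabla\tilde\bu|+|\nabla\Delta\tilde\ph|+r|\partial_t\tilde\bu|\qquad\text{satisfies}\qquad[F_1]_{R,T+3\tau}\lesssim L^2R^{-7/16}.
\end{equation}

\step{Step 4: the remainder}
Let $\bz=\bu-\tilde\bu$. In this step all brackets have indices $R,T$. From $I-S^4=-\int_0^{4r^2}e^{s\Delta}\dv\nabla\,ds$ and Lemma~\ref{lem:kernel} we get $[(I-S^4)h]\lesssim r[\nabla h]$. Since $\Delta z_0=(I-S^4)(h_1+h_2)$, \eqref{h} gives $[\bz]+[\Delta z_0]\lesssim r[g]$. Next,
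\[
\nabla z_0=-\int_0^{4r^2}\nabla e^{s\Delta}(h_1+h_2)\,ds,\qquad\nabla e^{s\Delta}h_1=-\int_s^\infty\nabla e^{s'\Delta}\dv\nabla h_1\,ds' .
\]
By Lemma~\ref{lem:kernel}, $[\nabla e^{s\Delta}h_1]\lesssim\ln(1/s)[g]$ and $[\nabla e^{s\Delta}h_2]\lesssim s^{-1/2}r[g]$. Thus $[\nabla z_0]\lesssim Lr^2[g]$. The local $H^2$ estimate for the Neumann problem on balls of radius $r$ gives $[\nabla^2z_0]\lesssim[\Delta z_0]+r^{-1}[\nabla z_0]$. Therefore
\begin{equation}\label{F2}
F_2=\frac{|\bz|+|\nabla^2z_0|}r+\frac{|\nabla z_0|}{r^2}\qquad\text{satisfies}\qquad[F_2]_{R,T}\lesssim LR^{-1/2}.
\end{equation}

\step{Step 5: the Caccioppoli inequality}
Let $\mathfrak e=\sum_iu_i\ln(u_i/\tilde u_i)+\frac\eps2|\nabla z_0|^2$. The function $\tilde\bu$ is $H^1$ in time with values in smooth Neumann functions, and $\sum_i\tilde u_i=1$. Combining \eqref{chain} with the weak formulation, we get
\[
\frac d{dt}\into\zeta\mathfrak e=-\sum_i\into J_i\cdot\nabla\Big(\zeta\ln\frac{u_i}{\tilde u_i}\Big)-\sum_i\into\zeta\frac{z_i}{\tilde u_i}\partial_t\tilde u_i+\eps\int_PJ_0\cdot\nabla\dv(\zeta\nabla z_0)+\eps\into\partial_t\tilde\ph\,\dv(\zeta\nabla z_0).
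\]
The terms of highest order combine to
\[
-\sum_iJ_i\cdot\nabla\ln u_i+\eps J_0\cdot\nabla\Delta\ph=-\fd-2\beta J_0\cdot\nabla\ph .
\]
Since $\tilde u_i\ge\delta$, we have $\sqrt{u_i}\,|\ln(u_i/\tilde u_i)|\lesssim|z_i|$, and so $|J_i\ln(u_i/\tilde u_i)|\lesssim g_0|z_i|$. Also $0\le\mathfrak e\lesssim r^2F_2^2$ and $|\nabla\ph|\le F_1+r^2F_2$. For a standard cut-off $\zeta$ between $B_R(x_0)$ and $B_{2R}(x_0)$, it follows that
\[
\frac d{dt}\into\zeta\mathfrak e+\into\zeta\fd\lesssim\int_{B_{2R}(x_0)}\Big(g_0F_1+\frac rRg_0F_2+F_1F_2\Big).
\]
We multiply by a cut-off in time on the scale $R^2$ and integrate. By \eqref{F1} and \eqref{F2},
\[
[\sqrt\fd]_{R,T+4\tau}^2\lesssim L^2R^{-15/16}+LR^{-5/6}+L^3R^{-15/16}+L^2R^{-2/3},
\]
where the last term comes from the time cut-off. Adding the bound on $|\nabla\ph|$, we conclude that $[g_0]_{R/2,T+4\tau}\le CL^2R^{-15/32}$. For small $R$ this is at most $A(R/2)^{-1/2}$.
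\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Choose a dyadic $R_0\le R_1$ such that the second bound of Lemma~\ref{lem:osc}, with $\rho=R_0$, is at most $\delta$. We know that $\int_T^\infty D\to0$ and that $\bu(t)\to\bu^\infty$ for $\|\cdot\|_E$. By the choice of $A$ and $\delta$, there is $T_0$ such that $\mathrm H(R_0,T_0)$ holds and $\langle u_i\rangle_{x,R_0}(t)\ge3\delta$ for all $i$, $x$ and $t\ge T_0$.

If $\mathrm H(R,T')$ holds for some $R\le R_0$ and $T'\ge T_0$, Lemma~\ref{lem:osc} gives $\langle u_i\rangle_{x,R}(t)\ge2\delta$ for $t\ge T'$. So Proposition~\ref{prop:iterate} can be applied repeatedly, and $\mathrm H(R,T)$ holds for all dyadic $R$ with
\[
T=T_0+4\sum_{k\ge0}(2^{-k}R_0)^{1/2}<\infty .
\]
Letting $R\to0$ in Lemma~\ref{lem:osc} gives the H\"older estimate, and $u_i\ge2\delta$. The last claim follows by interpolation between $C^{1/2}$ and $L^2$.
\end{proof}

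\section{Appendix}
In the first lemma, $\dv$ denotes minus the adjoint of $\nabla:H^1\to L^2$.

\begin{lemma}\label{lem:kernel}
Let $a,a'\in\{0,1\}$, $l\in\{0,1,2\}$ and $s_1,s_2\ge0$, with scale $\ell=s_1^{1/2}+s_2^{1/4}\in(0,1]$. Then
\[
\big|\nabla^a\Delta^le^{s_1\Delta-s_2\Delta^2}\dv^{a'}F\big|\lesssim\ell^{-a-a'-2l}\,\Gamma_\ell*|F| .
\]
For $s\ge1$, $\|\nabla e^{s\Delta}\dv F\|_{L^\infty}\lesssim\exp(-\lambda_1s)\|F\|_{L^1}$.
\end{lemma}
\begin{proof}
We use two known facts. First, for $s\le1$ the Neumann heat kernel satisfies $|\nabla_x^ap_s(x,y)|\lesssim s^{-(d+a)/2}\exp(-c|x-y|^2/s)$, see \cite{EI}. Second, if $\Psi$ ranges over a bounded subset of the Schwartz space on $[0,\infty)$, the kernel of $\Psi(-\ell^2\Delta)$ is $O(\Gamma_\ell(x-y))$, see \cite[Section 3]{KP}. Write
\[
(-\Delta)^le^{s_1\Delta-s_2\Delta^2}=\ell^{-2l}e^{\ell^2\Delta/16}\,\Psi(-\ell^2\Delta)\,e^{\ell^2\Delta/16},\qquad\Psi(\lambda)=\lambda^l\exp\Big(\frac\lambda8-\frac{s_1}{\ell^2}\lambda-\frac{s_2}{\ell^4}\lambda^2\Big).
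\]
These $\Psi$ form a bounded set, since $s_1/\ell^2\ge1/4$ or $s_2/\ell^4\ge1/16$. The derivatives fall on the outer factors, and $\Gamma_\ell*\Gamma_\ell\lesssim\Gamma_\ell$. For the last claim, factor $e^{s\Delta}=e^{\Delta/2}e^{(s-1)\Delta}e^{\Delta/2}$ and use the spectral gap.
\end{proof}

\begin{lemma}\label{lem:osc}
Assume $\mathrm H(R,T)$. For $x,y\in\overline\Om$, $s,t\ge T$ and dyadic $\rho\in[R,1]$,
\[
R^{-d}\int_{B_R(y)}|\bu(s)-\langle\bu\rangle_{x,R}(t)|^2\lesssim R+|x-y|+|t-s|^{1/2},\qquad|\langle\bu\rangle_{x,R}(t)-\langle\bu\rangle_{x,\rho}(t)|\lesssim\rho^{1/2}.
\]
\end{lemma}
\begin{proof}
Let $\zeta$ be a cut-off between $B_\rho(x)$ and $B_{2\rho}(x)$, and let $\mathbf c(t)$ be the mean of $\bu(t)$ with weight $\zeta^2$. Put $Y=\into\zeta^2|\bu-\mathbf c|^2$ and $I=\int_{B_{C\rho}(x)}g_0^2$. The Poincar\'e inequality and the equation, tested with $\zeta^2(\bu-\mathbf c)$ and with $\zeta^2$, give
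\[
Y\lesssim\rho^2I,\qquad|Y'|\lesssim I,\qquad|\mathbf c'|\lesssim\rho^{-1-d/2}I^{1/2}.
\]
On an interval of length $\rho^2$ in $[T,\infty)$ we have $\int I\,dt\lesssim\rho^{d+1}$. There $\sup Y\lesssim\rho^{d+1}$, and the oscillation of $\mathbf c$ is $\lesssim\rho^{1/2}$. So at all times of this interval, $\bu$ is within $C\rho^{1/2}$ of one fixed constant in quadratic mean on $B_\rho(x)$. Summing over the dyadic scales from $R$ to $\rho$ proves the second estimate. For the first, sum at both points up to a scale comparable to $R+|x-y|+|t-s|^{1/2}$. If that scale exceeds $1$, the claim follows from $0\le u_i\le1$.
\end{proof}

\end{document}
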